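# Capillary Gauss solitons: rigidity for powers of the curvature and non-uniqueness for obtuse angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei, Wang and Weng conjectured that spherical caps are the only strictly convex capillary Gauss solitons in a half-space, for every contact angle $\theta\in(0,\pi)$. They proved this for acute angles. We extend their theorem from $K$ to $K^\alpha$ for all $\alpha\ge\alpha_\theta$. The threshold $\alpha_\theta$ is explicit, is less than $4/(3n+8)$, and tends to the affine exponent $1/(n+2)$ as $\theta\uparrow\pi/2$. We also disprove the conjecture in every dimension, for every obtuse angle with at most one exception.

## 1. Introduction

Let $n\ge1$, $\theta\in(0,\pi)$, $c=\cos\theta$ and $s=\sin\theta$. A *capillary hypersurface* is a smooth compact hypersurface $\Sigma\subset\{X_{n+1}\ge0\}\subset\mathbb R^{n+1}$ with positive definite second fundamental form, which bounds a convex body together with $\{X_{n+1}=0\}$, and whose outer normal satisfies $\nu_{n+1}=c$ on $\partial\Sigma$. The model is the cap
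$$\mathcal C_\theta=\{X:\ |X+cE_{n+1}|=1,\ X_{n+1}\ge0\}.$$
For $\alpha>0$, we call $\Sigma$ an *$\alpha$-soliton* if its Gauss curvature satisfies
$$K^\alpha=\lambda\,\frac{\langle X-X_0,\nu\rangle}{1-c\,\nu_{n+1}}\tag{1.1}$$
for some $\lambda>0$ and $X_0\in\{X_{n+1}=0\}$. These are the self-similarly shrinking solutions of $\partial_\tau X=-K^\alpha\tilde\nu$, where $\tilde\nu=\nu-cE_{n+1}$. The case $\alpha=1$ is that of capillary Gauss solitons.

### Previous results

Closed strictly convex $\alpha$-solitons are spheres when $\alpha>1/(n+2)$. This is due to Brendle–Choi–Daskalopoulos [BCD], following Andrews [A1, A2] and Choi–Daskalopoulos [CD]; see [IM, S] for other approaches. By reflection, this settles $\theta=\pi/2$. For $\theta=\pi/2$ and $\alpha=1/(n+2)$, half-ellipsoids are solitons.

Mei, Wang and Weng conjectured that for $\alpha=1$ and every $\theta\in(0,\pi)$ the only solitons are caps [MWW1, Conjecture 1.2]. They proved this for $\theta<\pi/2$ in [MWW2, Theorem 1.1] and left obtuse angles open. I know of no earlier classification for $\alpha\neq1$ and $\theta\ne\pi/2$.

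### New results

**Theorem A.** *Let $n\ge1$, $0<\theta<\pi/2$, and*
$$\alpha\ \ge\ \alpha_\theta:=\frac1{n+2-nb^2},\qquad b:=\frac{\cos\theta}{1+\cos\theta}.$$
*Then every solution of (1.1) is the cap $X_0+\lambda^{-1/(n\alpha+1)}\mathcal C_\theta$.*

No symmetry or centering is assumed. Since $b<1/2$, the theorem covers all acute angles whenever $\alpha\ge4/(3n+8)$. The case $\alpha=1$ is the main theorem of [MWW2].

**Theorem B.** *Let $n\ge1$ and $1/(n+2)<\alpha\le1$.*

1. *For every $\theta\in(\pi/2,\pi)$, with at most one exception depending on $n$ and $\alpha$, there is a rotationally symmetric $\alpha$-soliton that is not a spherical cap.*
2. *If $\alpha(n-2)^2<8$, the number of such solitons, up to dilations and translations, tends to infinity as $\theta\to\pi$.*

So the conjecture is false in every dimension, and $(0,\pi/2]$ is the largest interval of angles containing $\pi/2$ on which it holds. For Gauss solitons, part 2 applies when $n\le4$. A remark in [MWW1] deduces the conjecture for symmetric curves from the planar even logarithmic Minkowski problem. That reduction needs $\theta\le\pi/2$, since otherwise the doubled curve is not convex.

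Theorem A also identifies the limits of a family of flows. Let $u=\langle X,\nu\rangle/(1-c\nu_{n+1})$, $\theta<\pi/2$ and $-n-1<p<1$. By Hu–Hu–Ivaki [HHI, Theorem 1.1], the volume-normalized flow $\partial_\tau X=-u^pK\tilde\nu$ with even initial data subconverges smoothly to a $\frac1{1-p}$-soliton. For $p\ge-n-1+nb^2$, this limit is therefore a spherical cap.

Three cases with $\alpha\ge 1/(n+2)$ are not settled here:

- acute angles with $\alpha<\alpha_\theta$;
- the one possible exceptional angle in Theorem B;
- obtuse angles with $\alpha$ outside the range of Theorem B.

### Method

Section 3 uses the test functions of [MWW2], which adapt the method of Ivaki–Milman [IM]. For general $\alpha$, the resulting inequality has two defects.

For small $\alpha$, its gradient term changes sign. Section 4 repairs this with a weighted identity for a remainder that is discarded in [MWW2].

For $\alpha>1/2$, the barycenter term must be controlled, and the estimate in [MWW2] is special to $\alpha=1$. Section 5 replaces it by a two-point inequality.

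Section 6 proves Theorem B by a shooting argument.

## 2. Preliminaries

Write points of $\mathbb S^n$ as $x=(x',t)$, and put
$$\Omega=\{t\ge c\},\qquad \ell=1-ct,\qquad \rho=t-c,\qquad\text{so that }\ \ell+c\rho=s^2 .$$
Unmarked integrals are over $\Omega$ with the round measure, and $\mu$ is the outer conormal of $\Omega$. Let $A[f]=\nabla^2f+fI$. Then
$$A[\ell]=I,\qquad A[\rho]=-cI,\qquad A[x_i]=0.$$
The functions $\ell,x_1,\dots,x_n$ satisfy the Robin condition $\partial_\mu f=\cot\theta\,f$.

A capillary hypersurface is parametrized over $\Omega$ by $X=\nabla h+hx$. Its support function $h$ satisfies the Robin condition, and $dX=A:=A[h]>0$. Put
$$u=h/\ell,\qquad D=\det A,\qquad U=DA^{-1},\qquad p=1-1/\alpha<1.$$
After a translation and a dilation, (1.1) becomes
$$D=u^{p-1},\quad u>0,\quad A>0\ \text{ in }\Omega,\qquad \partial_\mu u=0\ \text{ on }\partial\Omega. \tag{2.1}$$
The only constant solution is $u\equiv1$. It is also the only solution that is a spherical cap, since a cap has constant $D$.

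The tensor $U$ is divergence-free. Hence, for $B\in\{I,U\}$ and any smooth $\chi,v$, the product rule gives
$$\operatorname{div}(\chi^2B\nabla v)=\chi\operatorname{tr}\big(B(A[\chi v]-vA[\chi])\big).\tag{2.2}$$
In particular,
$$\operatorname{div}(\ell^2\nabla u)=\ell(\operatorname{tr}A-nu),\qquad \operatorname{div}(\ell^2U\nabla u)=\ell(nD-u\operatorname{tr}U).\tag{2.3}$$

Define the model operator
$$Lf=\ell^{-1}\operatorname{div}(\ell^2\nabla f)=\operatorname{tr}A[\ell f]-nf.$$
Call a function *radial* if it is $O(n)$-invariant. A smooth radial function is a smooth function of $T=\rho/\ell\in[0,1]$, and a dot will denote $d/dT$. Since $\ell|\nabla T|^2=(1+cT)(1-T^2)$ and $LT=-n(T+c)$, radial functions satisfy
$$Lf=(1+cT)(1-T^2)\ddot f-n(T+c)\dot f.\tag{2.4}$$

Suppose that $f$ is a radial Neumann eigenfunction, $-Lf=\Lambda f$, and that $\varphi\in C^\infty[0,1]$ has $\dot\varphi(0)=0$. Then
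$$\int\ell^2|\nabla T|^2\,\dot f\,\Big(\frac{d}{dT}L\varphi+\Lambda\dot\varphi\Big)=0.\tag{2.5}$$
Indeed, integration by parts turns the two terms into $\mp\int\ell\,Lf\,L\varphi$. We use (2.5) to compare eigenvalues, in the spirit of Chen–Wang [CW].

## 3. The basic inequality

In Sections 3–5 we assume $0<\theta<\pi/2$, let $u$ solve (2.1), and put $k=p+1$.

The height $z=X_{n+1}$ satisfies
$$z=u\rho+\ell\,\nabla u\cdot\nabla\rho,\qquad \nabla z=A\nabla\rho.\tag{3.1}$$
It vanishes on $\partial\Omega$ and is positive inside. In particular $\mu$ is an eigenvector of $A$ along $\partial\Omega$. The following functions are smooth on $\Omega$:
$$R=z/\rho,\qquad \psi=uR,$$
$$\mathcal N=\ell\rho u^k\operatorname{tr}\big(A^{-1}(A-RI)^2\big)=\ell\rho\big(u^k\operatorname{tr}A-2nu^kR+\psi^2\operatorname{tr}U\big)\ge0.$$
Set
$$w=n\ell+ks^2,\qquad \mathcal R=\int\big(c\,\mathcal N+s^2\rho^2U(\nabla\psi,\nabla\psi)\big)\ge0 .$$

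**Proposition 1.** *There is $a\in\mathbb R^n$ such that $\eta=a\cdot x'/\ell$ satisfies*
$$\eta\le u,\qquad \int\ell\,u^{p-1}\eta=0,\qquad |a|^2=s^2\eta^2+\ell^2|\nabla\eta|^2,\tag{3.2}$$
*and*
$$\int w\,u^p\ell^2|\nabla u|^2+\mathcal R\ \le\ 2\int w\,u^p\ell^2\,\nabla u\cdot\nabla\eta-n|a|^2\int\ell u^p.\tag{3.3}$$

*Proof.* Let
$$Q(f)=\int\big(h^2U(\nabla f,\nabla f)-nhDf^2\big).$$
If $f$ satisfies the Dirichlet or the Neumann condition, (2.2) gives
$$Q(f)=-\int hf\operatorname{tr}(UA[hf]).$$
The capillary Alexandrov–Fenchel inequality [MWWX, Theorem 3.2], which is Minkowski's inequality when $n=1$, gives
$$n\Big(\int gD\Big)^2\ge\int g\operatorname{tr}(UA[g])\cdot\int hD$$
for every $g\in C^2(\Omega)$ with the Robin condition. Hence
$$Q(f)\ge0\quad\text{if }\ \partial_\mu f=0\ \text{ and }\int f\,hD=0.\tag{3.4}$$
This is also [MWW2, Lemma 3.3].

*The test functions.* Let $Y=(x'/\ell,\ \rho/(s\ell))$. The vector $(Y,1/s)$ is a Lorentz boost of the null vector $(x,1)/\ell$. Therefore, in an orthonormal frame of $\Omega$, the vectors $sY,\ell\nabla_1Y,\dots,\ell\nabla_nY$ form an orthonormal basis of $\mathbb R^{n+1}$.

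Following [MWW2], put
$$F_i=s^2uY_i+\ell^2\nabla u\cdot\nabla Y_i.$$
From (3.1) and $X_i=ux_i+\ell\nabla u\cdot\nabla x_i$ for $i\le n$, we get
$$F_i=X_i+czY_i\quad(i\le n),\qquad F_{n+1}=sz/\ell .$$
Differentiating gives $\nabla F_i=(\ell A+czI)\nabla Y_i$ for all $i\le n+1$. So $F_1,\dots,F_n$ satisfy the Neumann condition, and $F_{n+1}$ vanishes on $\partial\Omega$.

By orthonormality and $hD=\ell u^p$,
$$\sum_{i=1}^{n+1}Q(F_i)=\int u^k\operatorname{tr}\big(A^{-1}(\ell A+czI)^2\big)-n\int\ell u^p\big(s^2u^2+\ell^2|\nabla u|^2\big).$$
Since $hF_{n+1}=s\rho\psi$, identity (2.2) with $\chi=\rho$ gives
$$Q(F_{n+1})=s^2\int\big(\rho^2U(\nabla\psi,\nabla\psi)+c\rho\psi^2\operatorname{tr}U\big).$$
Using $s^2=\ell+c\rho$, we have the pointwise identity
$$u^k\operatorname{tr}\big(A^{-1}(\ell A+czI)^2\big)-cs^2\rho\psi^2\operatorname{tr}U=s^2\ell u^k\operatorname{tr}A-c\,\mathcal N.$$
By (2.3),
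$$\int\ell u^k\operatorname{tr}A=n\int\ell u^{p+2}-k\int u^p\ell^2|\nabla u|^2.$$
Combining these four formulas,
$$\sum_{i=1}^nQ(F_i)=-\int w\,u^p\ell^2|\nabla u|^2-\mathcal R.\tag{3.5}$$

*Centering.* Let $a$ be the mean of $F'=(F_1,\dots,F_n)$ with respect to the weight $\ell u^p$. By (3.4),
$$0\le\sum_{i\le n}Q(F_i-a_i)=\sum_{i\le n}Q(F_i)+2n\int\ell u^p\big(s^2u\eta+\ell^2\nabla u\cdot\nabla\eta\big)-n|a|^2\int\ell u^p .$$
Since $L\eta=-n\eta$ and $\partial_\mu\eta=0$,
$$n\int\ell u^k\eta=k\int u^p\ell^2\,\nabla u\cdot\nabla\eta.\tag{3.6}$$
Together with (3.5), this proves (3.3).

*Proof of (3.2).* The third statement follows from orthonormality. The second is $\int_\Sigma\langle(a,0),\nu\rangle=0$, which holds by the divergence theorem. For the first, let $x,\bar x\in\Omega$. Since $|Y|=1/s$, $|\bar x'|\le s$ and $\bar t\ge c$,
$$F'(x)\cdot\bar x'=X(x)\cdot\bar x-z(x)\Big(\bar t-c\sum_{i\le n}Y_i(x)\bar x_i\Big)\le h(\bar x).$$
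Averaging over $x$ gives $a\cdot\bar x'\le h(\bar x)$, that is, $\eta\le u$. ∎

## 4. Proof of Theorem A for $\alpha<1/2$

Here $k<0$, and the hypothesis $\alpha\ge\alpha_\theta$ reads $1+k/n\ge b^2$.

**Lemma 2.** *For every smooth function $\beta=\beta(\rho)$,*
$$\begin{aligned}\int\beta\mathcal N={}&-k\int\beta\rho\,u^p\ell^2|\nabla u|^2+\int\big((n+1)\beta+\rho\beta'\big)\,\ell\rho u^p(R-u)^2\\&+\int\ell^2\Big[(\beta-\rho\beta')\,z\,U(\nabla u,\nabla\psi)+\beta'z^2\,U(\nabla u,\nabla u)\Big].\end{aligned}$$

*Proof.* By (3.1),
$$\ell^2\nabla u\cdot\nabla\rho=\ell\rho(R-u),\qquad \ell^2U(\nabla u,\nabla z)=D\,\ell\rho(R-u).$$
Test the first identity of (2.3) with $\beta\rho u^k$. This gives
$$\int\beta\ell\rho u^k\operatorname{tr}A=\int\Big[n\beta\ell\rho u^{p+2}-k\beta\rho u^p\ell^2|\nabla u|^2-(\beta+\rho\beta')\ell\rho u^{p+1}(R-u)\Big].$$
Differentiating $\rho\psi=uz$ gives $\psi\nabla\rho=u\nabla z+z\nabla u-\rho\nabla\psi$, and hence
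$$\nabla(\beta z\psi)=(\beta+\rho\beta')\psi\nabla z+(\beta-\rho\beta')z\nabla\psi+\beta'z^2\nabla u.$$
Test the second identity of (2.3) with $\beta z\psi=\beta\rho\psi^2/u$. This gives
$$\begin{aligned}\int\beta\ell\rho\psi^2\operatorname{tr}U={}&\int\Big[n\beta\ell\rho u^pR^2+(\beta+\rho\beta')\ell\rho u^pR(R-u)\Big]\\&+\int\ell^2\Big[(\beta-\rho\beta')zU(\nabla u,\nabla\psi)+\beta'z^2U(\nabla u,\nabla u)\Big].\end{aligned}$$
There are no boundary terms, because both test functions vanish on $\partial\Omega$. Add the two formulas and subtract $2n\int\beta\ell\rho u^kR$. ∎

Put $y=c\rho/s^2\in[0,b]$, so that $\ell=s^2(1-y)$. Choose
$$\beta=\frac{\rho}{\frac{1-c}{1+c}+\frac{\rho}{c(1+c)}}=\frac{c\,y}{b^2+(1-b)y}.$$
Then
$$0\le\beta\le c,\qquad 0\le\beta-\rho\beta'\le\beta,\qquad \rho^2\beta'=\tfrac{1-c}{1+c}\,\beta^2.$$
Since $\ell\le s^2\le2(1-c)$,
$$\ell^2(\beta-\rho\beta')^2\le4(1-c)^2\beta^2=4s^2\rho^2\beta'.$$
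This is the discriminant condition for
$$s^2\rho^2U(\nabla\psi,\nabla\psi)+\ell^2(\beta-\rho\beta')zU(\nabla u,\nabla\psi)+\ell^2\beta'z^2U(\nabla u,\nabla u)\ge0 .$$
As $c\,\mathcal N\ge\beta\mathcal N$, Lemma 2 yields
$$\mathcal R\ge|k|\int\beta\rho\,u^p\ell^2|\nabla u|^2.$$

By (3.2), $\ell|\nabla\eta|\le|a|$, so
$$2w\ell^2\nabla u\cdot\nabla\eta-n\ell|a|^2\le\frac{w^2}{n\ell}\,\ell^2|\nabla u|^2.$$
Thus (3.3) implies
$$\int\Big(w+|k|\beta\rho-\frac{w^2}{n\ell}\Big)u^p\ell^2|\nabla u|^2\le0 .$$
The coefficient in parentheses equals $|k|s^4/\ell$ times
$$1+\frac kn-y+\frac\beta c\,y(1-y)\ \ge\ b^2-y+\frac{y^2(1-y)}{b^2+(1-b)y}\ =\ \frac{(b-y)(y^2+b^3)}{b^2+(1-b)y}.$$
The last expression is positive except at the pole. Hence $u$ is constant, and $u\equiv1$. ∎

## 5. Proof of Theorem A for $\alpha\ge1/2$

Now $-1\le p<1$. Let $m$ be the probability measure on $\Omega$ with density proportional to $\ell$. By (3.2) and (3.6), inequality (3.3) implies
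$$\int u^p\ell^2|\nabla(u-\eta)|^2\,dm+s^2J\le0,\tag{5.1}$$
where
$$J=\int\Big(\frac kn\,u^p\ell|\nabla u|^2-2u^k\eta+u^p\eta^2\Big)dm .$$

It suffices to prove $J\ge0$. For then $u-\eta$ is constant, so $A$ is a constant multiple of $I$. Hence $u^{p-1}=D$ is constant and $u\equiv1$.

Below, *even* and *odd* refer to the involution $(x',t)\mapsto(-x',t)$. Poincaré inequalities for even functions in the capillary setting are also discussed in [HI].

**Lemma 3.** *Let $g$ be smooth with $\partial_\mu g=0$ and $\int g\,dm=1$. Let $S$ and $\delta$ be its even and odd parts. Then*
$$\int\ell|\nabla g|^2dm\ge n\int\big(\delta^2+2(S-1)^2\big)dm.$$

*Proof.* Write $S-1=S_0+S_1$, where $S_0$ is radial and $S_1$ has mean zero on each parallel $\{t=\text{const}\}$. The functions $\delta,S_0,S_1$ are mutually orthogonal in $L^2(m)$ and in energy, so we treat them separately.

For $\delta$, use (3.4) with $h=\ell$.

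The function $S_1$ vanishes if $n=1$. If $n\ge2$, on each parallel it contains only spherical harmonics of degree at least two. Their eigenvalues are at least $2n/(1-t^2)$, and $\ell\ge1-t^2$ on $\Omega$. This gives the constant $2n$ for $S_1$.

For $S_0$, let $f$ minimize the ratio of energy to variance among nonconstant radial functions, with minimum $\Lambda$. Replacing $f$ by $\int_0^T|\dot f|$ preserves the energy and does not decrease the variance. So we may take $f$ to be a Neumann eigenfunction with $\dot f\ge0$. For $\varphi=T^2$, formula (2.4) gives
$$-\frac d{dT}L\varphi=4(n+1)T+2c(n-1+3T^2)\ge2(n+1)\dot\varphi .$$
By (2.5), $\Lambda\ge2(n+1)$. ∎

**Lemma 4 (two-point inequality).** *Let $-1<e<1/3$. Put $\gamma=0$ if $e\le0$ and $\gamma=2/3$ if $e>0$. For numbers $g_\pm=S\pm\delta>0$, let*
$$W=\frac{g_+^{2e}+g_-^{2e}}2,\qquad M=(1+e)\int_{g_-}^{g_+}\big(\xi^e-\gamma\,\xi^{3e-2}\big)d\xi .$$
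*Then, for $0\le\eta\le g_+^{1-e}$,*
$$M\eta\le W\eta^2+(1-e^2)\big(\delta^2+2(S-1)^2\big).\tag{5.2}$$

*Proof.* We may assume $M>0$. By the arithmetic–geometric mean inequality, (5.2) follows from
$$M^2\le4W(1-e^2)\big(\delta^2+2(S-1)^2\big).\tag{5.3}$$
We also use the following consequence of the convexity of $\sinh$ on $[0,\infty)$:
$$\xi^{-\varepsilon}-\xi^{\varepsilon}\le\varepsilon(\xi^{-1}-\xi)\qquad(0<\xi\le1,\ 0\le\varepsilon\le1).\tag{5.4}$$

*Case 1: $e\le0$.* By Cauchy–Schwarz and the convexity of $\xi^{2e}$, we have $M^2\le4(1+e)^2\delta^2W$. Since $(1+e)^2\le1-e^2$, (5.3) holds.

*Case 2: $e>0$ and $\delta\le0$.* Here we prove (5.2) directly. We have
$$M\le\tfrac23(1+e)\int_{g_+}^{g_-}(\xi^{3e-2}-\xi^e)\,d\xi.$$
The integrand is positive only for $\xi<1$, so $g_+<1$. By (5.4), the integrand is at most $(1-e)\xi^{2e-2}(1-\xi^2)$ for $\xi<1$. Hence
$$M\eta\le\tfrac23(1-e^2)\,\Phi(e),\qquad \Phi(e):=g_+^{1-e}\int_{g_+}^1\xi^{2e-2}(1-\xi^2)\,d\xi .$$
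The function $\Phi$ is convex in $e$, with $\Phi(0)=(1-g_+)^2$ and $\Phi(1)\le(1-g_+)^2$. So
$$\tfrac23\Phi(e)\le\tfrac23(\delta+S-1)^2\le\delta^2+2(S-1)^2,$$
which proves (5.2).

*Case 3: $e>0$ and $\delta>0$.* By Jensen's inequality, on $[g_-,g_+]$ the mean of $\xi^{3e-2}$ is at least $S^{3e-2}$, and the mean of $\xi^e$ is at most $S^e$. Hence
$$0<M\le\big(g_+^{1+e}-g_-^{1+e}\big)\big(1-\tfrac23S^{2e-2}\big).$$
With $y=g_-/g_+$, inequality (5.4) at $\xi=\sqrt y$ gives
$$\frac{1-y^{1+e}}{1-y}=1+y\,\frac{1-y^e}{1-y}\le1+e\,y^{(1+e)/2}\le1+\tfrac13y^{2e}\le\sqrt{1+y^{2e}} .$$
That is, $(g_+^{1+e}-g_-^{1+e})^2\le8\delta^2W$. Since $\delta<S$, (5.3) now follows from
$$2\big(1-\tfrac23S^{2e-2}\big)^2\le(1-e^2)\big(1+2(1-1/S)^2\big).\tag{5.5}$$

If $S\le1$, then $0<1-\frac23S^{2e-2}\le\frac13$, and (5.5) is clear.

If $S>1$, put $v=1-S^{e-1}\in(0,1)$ and $P=1+4v-2v^2$. The left side of (5.5) is $\frac29P^2$. Bernoulli's inequality gives
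$$1/S=(1-v)(1-v)^{e/(1-e)}\le(1-v)\big(1-\tfrac e{1-e}v\big).$$
So the right side of (5.5) is at least
$$B(e)=(1-e^2)(1+2v^2)+4e(1+e)v^2(1-v).$$
Since $4v^2(1-v)<1$, the function $B$ is concave in $e$. It is therefore enough to check $B\ge\frac29P^2$ at $e=0$ and $e=1/3$. Using $P\le2v+\frac32$,
$$9B(0)-2P^2\ge10v^2-12v+\tfrac92>0 .$$
Using $v^4\le v^3$ and $4v^3\ge4v^2-v$,
$$\tfrac92B(\tfrac13)-P^2=3-8v+4v^2+8v^3-4v^4\ge3-9v+8v^2>0 .\qquad∎$$

**Proof that $J\ge0$.** The function $\eta$ is odd. If $p=-1$, then $J=\int u^{-1}\eta^2\,dm\ge0$.

Let $-1<p<1$, and put $e=p/(p+2)\in(-1,\frac13)$ and $g=u^{1+p/2}$. Then
$$u=g^{1-e},\qquad u^p=g^{2e},\qquad u^k=g^{1+e},\qquad u^{p-1}=g^{3e-1},$$
and $ku^p|\nabla u|^2=(1-e^2)|\nabla g|^2$.

From here on we use only the Neumann condition, the oddness of $\eta$, and the first two statements of (3.2). These properties, and the sign of $J$, are unchanged when $u$ and $\eta$ are multiplied by the same positive constant. So we may assume $\int g\,dm=1$.

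Let
$$G(\xi)=\xi^{1+e}+\gamma\,\frac{1+e}{1-3e}\,\xi^{3e-1}.$$
By (3.2), $\int u^k\eta\,dm=\int G(g)\eta\,dm$. Lemma 3 then gives
$$J\ge\int\Big[(1-e^2)\big(\delta^2+2(S-1)^2\big)-2G(g)\eta+g^{2e}\eta^2\Big]dm .$$

Average the integrand over a pair of points $(\pm x',t)$. Let $g_+$ be the value of $g$ at the point where $\eta\ge0$, and $g_-$ its value at the other point. Since $G(g_+)-G(g_-)=M$, the average is
$$(1-e^2)\big(\delta^2+2(S-1)^2\big)-M|\eta|+W\eta^2 .$$
By (3.2), $|\eta|\le g_+^{1-e}$. So the average is nonnegative by Lemma 4. Hence $J\ge0$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

Now $c<0$ and $q:=1/\alpha=1-p\in[1,n+2)$.

### 6.1 The initial value problem

Write $t=\cos\phi$, and let a prime denote $d/d\phi$. For radial $h$, the profile curve is
$$r=h\sin\phi+h'\cos\phi,\qquad z=h\cos\phi-h'\sin\phi.$$
Thus $h=r\sin\phi+z\cos\phi$ and $h'=r\cos\phi-z\sin\phi$. The principal radii are $R_1=h''+h$ and, with multiplicity $n-1$, $r/\sin\phi$. The equation $D=u^{-q}$ becomes
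$$r'=R_1\cos\phi,\qquad z'=-R_1\sin\phi,\qquad R_1=u^{-q}\Big(\frac{\sin\phi}r\Big)^{n-1}.\tag{6.1}$$
We also have
$$\ell^2u'=r\rho-z\sin\phi,\qquad (r^n)'=n\,u^{-q}\sin^{n-1}\phi\,\cos\phi.\tag{6.2}$$

We prescribe $u(0)=\kappa>0$. Near the pole, put
$$\varepsilon=\kappa^{(n+q)/(2n)},\qquad \tan\phi=\varepsilon y,\qquad h=\kappa H(y)\cos\phi .$$
Then $r=\kappa H_y/\varepsilon$ and $z=\kappa Z$, where $Z=H-yH_y$. The problem becomes
$$\big((H_y)^n\big)_y=n\,y^{n-1}\omega(\varepsilon^2y^2)H^{-q},\qquad H(0)=1-c,\quad H_y(0)=0,\tag{6.3}$$
with $\omega(v)=(\sqrt{1+v}-c)^q(1+v)^{-(n+2)/2}$. If $H$ is regarded as a function of $v=y^2$, this reads
$$\frac{dH}{dv}=\frac12\Big(n\int_0^1\tau^{n-1}\omega(\varepsilon^2\tau^2v)\,H(\tau^2v)^{-q}\,d\tau\Big)^{1/n}.$$
The contraction principle gives a unique local solution. It is smooth in $v$ and in $\varepsilon$, including at $\varepsilon=0$.

Continue this solution by (6.1) to the maximal interval $I_\kappa\subset[0,\theta]$ on which $h>0$ and, for $\phi>0$, $r>0$. Call it $u_\kappa$. It depends smoothly on $\kappa$ on compact subintervals, and $u_1\equiv1$.

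Call $\kappa$ *admissible* if $I_\kappa=[0,\theta]$ and $z(\theta)=0$. By (6.2), $u_\kappa$ then solves (2.1). Its profile is strictly convex, has $r>0$ on $(0,\theta]$, and has $z$ decreasing to $0$. So it generates a smooth capillary soliton, which is not a cap if $\kappa\ne1$.

### 6.2 Counting critical points

For $\kappa\neq1$, let $N(\kappa)$ be the number of zeros of $u_\kappa'$ in $I_\kappa\cap(0,\theta)$.

**Lemma 5.** *Let $\kappa_0\neq1$. Then $N(\kappa_0)$ is finite. If $\kappa_0$ is not admissible, then $N$ is constant near $\kappa_0$. If $\kappa_0$ is admissible, then $N\in\{N(\kappa_0),N(\kappa_0)+1\}$ near $\kappa_0$.*

*Proof.* First, all zeros of $u'=u'_{\kappa_0}$ are simple. At the pole, $\ell u''=\kappa_0^{-q/n}-\kappa_0\ne0$. At any other zero, $r=u\sin\phi$, so
$$\ell u''=R_1-u=u^{1-n-q}-u.$$
If this vanished, we would have $u=1$ and $u'=0$ at that point, and hence $u\equiv1$.

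Second, if $z\ge0$ on $I_{\kappa_0}$, then $I_{\kappa_0}=[0,\theta]$. To see this, let $\phi_1=\sup I_{\kappa_0}<\pi$. By (6.1), $R_1$ is integrable near $\phi_1$. So $r$ and $z$ have finite limits, $u$ is Lipschitz, and $u^{-q}=R_1(r/\sin\phi)^{n-1}$ is integrable near $\phi_1$. As $q\ge1$, this forces $u(\phi_1)>0$. Also $r(\phi_1)>0$, because $r$ increases on $[0,\pi/2]$ and $r\sin\phi\ge h$ for $\phi\ge\pi/2$. Thus the solution extends past $\phi_1$, which proves the claim.

There are therefore three cases.

- $z(\phi_2)<0$ for some $\phi_2<\theta$. This persists for nearby $\kappa$. By (6.2), $u_\kappa'>0$ from $\phi_2$ on, so all zeros lie in $[0,\phi_2)$.
- $I_{\kappa_0}=[0,\theta]$ and $z(\theta)>0$. Then $u'(\theta)\ne0$.
- $\kappa_0$ is admissible. Then $\theta$ is a simple zero of $u'$.

In each case, the conclusion follows from the simplicity of the zeros and the $C^2$ dependence on $\kappa$. ∎

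**Lemma 6.** *$N(\kappa)=0$ for all small $\kappa$.*

*Proof.* Consider (6.3) with $\varepsilon=0$, and put $\omega_0=\omega(0)$. The solution is convex and increasing. It satisfies $H_y\le Cy$, so it is defined for all $y\ge0$. We claim that $Z$ becomes negative.

Suppose instead that $Z\ge0$ everywhere. Then $H/y$ is nonincreasing and $H_y\le H/y$. So $H_y$ and $H/y$ stay between positive constants as $y\to\infty$. The derivative
$$Z_y=-\omega_0y^nH^{-q}(H_y)^{1-n}$$
must be integrable, which forces $q>n+1$.

Now use the Pohozaev identity
$$\frac d{dy}\Big[Z(H_y)^n-\frac{n+1}{q-1}\,\omega_0y^nH^{1-q}\Big]=n\omega_0\,\frac{q-n-2}{q-1}\,y^{n-1}H^{1-q}<0\qquad(y>0).$$
The bracket vanishes at $y=0$. Its lower limit at infinity is nonnegative, because $Z\ge0$ and $q>n+1$. This contradiction proves the claim.

So $Z(y_1)<0$ for some $y_1$, and this persists for small $\varepsilon$. On $(0,y_1]$, the ratio $H_y/y$ is bounded below uniformly in small $\varepsilon$. Hence
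$$\ell^2u'=\frac\kappa\varepsilon\big(\rho H_y-\varepsilon^2yZ\cos\phi\big)>0$$
on this interval when $\varepsilon$ is small. Beyond $y_1$ we have $z<0$, so $u'>0$ by (6.2). ∎

The next lemma is where the obtuse angle is essential.

**Lemma 7.** *If $\kappa>\dfrac{n\pi}{2(1-s^n)}$, then $N(\kappa)\ge1$.*

*Proof.* Suppose $\kappa>1$ and $N(\kappa)=0$. Since $u''(0)<0$, the function $u$ is decreasing. By (6.2), $z\ge0$, so $I_\kappa=[0,\theta]$ by the proof of Lemma 5.

Let $r_0=r(\pi/2)=u(\pi/2)$. Integrate the second formula of (6.2) over $[\pi/2,\theta]$, where $u\le r_0$. This gives $r_0^n\ge r_0^{-q}(1-s^n)$, that is,
$$r_0^{n+q}\ge1-s^n.$$

On $[0,\pi/2)$ we have $u\ge r_0$. We also have $u\ge\kappa\cos\phi$ there, because $H\ge1-c\ge\ell$. Since $q\ge1$, it follows that $u^{-q}\cos\phi\le r_0^{1-q}/\kappa$. Integrating (6.2) over $[0,\pi/2]$ gives $r_0^n\le\frac{n\pi}{2\kappa}r_0^{1-q}$. Therefore
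$$\kappa\le\frac{n\pi}2\,r_0^{1-n-q}\le\frac{n\pi}{2(1-s^n)}.\qquad∎$$

### 6.3 Existence

Let $f=\partial_\kappa u_\kappa|_{\kappa=1}$. This is the smooth radial solution of
$$Lf=-(n+q)f,\qquad f=1\text{ at the pole}.\tag{6.4}$$
The zeros of $f'$ are simple. Let $N_0$ be their number in $(0,\theta)$. Since $(u_\kappa-1)/(\kappa-1)\to f$ in $C^2[0,\theta]$, we have $N(\kappa)\ge N_0$ for $\kappa\ne1$ near $1$, with equality if $f'(\theta)\ne0$.

**Case (i): $N_0\ge1$.** For $1\le j\le N_0$, put
$$\kappa_j=\inf\{\kappa\in(0,1):N(\kappa)\ge j\}.$$
By Lemma 6, $\kappa_j\in(0,1)$. By Lemma 5, $\kappa_j$ is admissible and $N(\kappa_j)=j-1$. This gives $N_0$ distinct non-spherical solitons.

**Case (ii): $N_0=0$ and $f'(\theta)\ne0$.** Then $N=0$ just above $1$, while $N\ge1$ for large $\kappa$ by Lemma 7. By Lemma 5, some $\kappa>1$ is admissible.

**Case (iii): $N_0=0$ and $f'(\theta)=0$.** Then $f$ is a Neumann eigenfunction with eigenvalue $n+q$, and $\dot f>0$ for $0<T<1$. We show that this happens for at most one angle.

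Write $L_c$ for the operator (2.4). If $g=\dot\varphi$, then
$$\frac d{dT}L_c\varphi=(1+cT)\big[(1-T^2)\ddot g-\Theta_c\,\dot g\big]-ng,\qquad \Theta_c=(n+2)T+(n-1)\frac{c(1-T^2)}{1+cT}.$$
The function $\Theta_c$ is nondecreasing in $c$.

Suppose that (iii) occurs for $c_1<c_2$, with eigenfunctions $f_1$ and $f_2$. Then $g=\dot f_2$ satisfies
$$(1-T^2)\ddot g-\Theta_{c_2}\dot g=-\frac{q\,g}{1+c_2T}<0\qquad(0<T<1).$$
Hence $(1-T^2)^{(n+2)/2}(1+c_2T)^{1-n}\dot g$ is decreasing. It vanishes at $T=1$, so $\dot g\ge0$. Consequently,
$$-\frac d{dT}L_{c_1}f_2\le\Big(n+q\,\frac{1+c_1T}{1+c_2T}\Big)\dot f_2<(n+q)\dot f_2\qquad(0<T<1).$$
This contradicts (2.5) with $c=c_1$, $f=f_1$ and $\varphi=f_2$. Part 1 of Theorem B follows.

### 6.4 Multiplicity

In the variable $\phi$, equation (6.4) is
$$\ell\big(f''+(n-1)\cot\phi\,f'\big)+2\ell'f'+(n+q)f=0 .$$
As $\theta\to\pi$, its solution converges locally uniformly on $[0,\pi)$ to the solution with $\ell=1+\cos\phi$. For the limiting equation, $\phi=\pi$ is a regular singular point with indicial equation
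$$\zeta^2+(n+2)\zeta+2(n+q)=0 .$$
The roots are non-real exactly when $(n-2)^2<8q$. In that case the limiting solution changes sign infinitely often. By Rolle's theorem, $N_0\to\infty$ as $\theta\to\pi$.

Case (i) gives $N_0$ solitons whose functions $u=K^\alpha$ have pairwise different numbers of critical parallels. They are therefore pairwise non-homothetic. This proves part 2. ∎
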